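\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Necessary and sufficient bounds for the completeness of trajectories under a general force field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which pointwise bounds on the forces guarantee that the trajectories of a particle are complete, on any complete Riemannian manifold $M$ of dimension at least two. The bounds are arbitrary continuous functions on $M$, and the criterion is the completeness of one explicit metric on $M\times[1,\infty)$. If the potential decreases at most quadratically, it reduces to the divergence of a single integral. When it fails, there is an incomplete system in which only the potential may depend on time. This gives the optimal form of both main theorems of Candela, Romero and S\'anchez, and answers their question on the time derivative of the potential. Forces with arbitrary dependence on the velocity and pp--waves are also treated.
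\end{abstract}

\tableofcontents

\section{Introduction}

A mechanical system is \emph{complete} when none of its motions ends in finite time. The usual way to certify this is to bound the size of the forces. Criteria of this kind go back to Wintner \cite{Wi} in Euclidean space (see also \cite{Can}), and to Gordon \cite{Go}, Ebin \cite{Eb}, and Weinstein and Marsden \cite{WM} for potentials on manifolds. Candela, Romero and S\'anchez \cite{CRS} allowed time--dependent forces which are affine in the velocity, and their theorems were extended by S\'anchez \cite{Sa} and Minguzzi \cite{Mi}. These works give sufficient bounds, whose sharpness is tested on particular examples. Here we characterize the bounds which imply completeness. Sufficiency follows from a short energy estimate. Most of the work goes into the converse, where an incomplete system has to be built on an arbitrary manifold and under bounds with no symmetry or monotonicity.

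\subsection{Setting}

Throughout, $(M,g)$ is a connected, complete, finite--dimensional Riemannian manifold. We fix $p_0\in M$ and write $|p|=d(p_0,p)$ and $B_r=\{p:|p|\le r\}$. A \emph{system} $(F,X,V)$ consists of a $(1,1)$ tensor field, a vector field and a function on $M$, all smooth and possibly time--dependent. Its \emph{trajectories} are the inextensible solutions of
\begin{equation}\tag{E}\label{E}
\frac{D\dot\gamma}{dt}=F_{(\gamma,t)}\dot\gamma+X_{(\gamma,t)}-\nabla V(\gamma,t),
\end{equation}
where $\nabla$ is the gradient on $M$. A trajectory is \emph{forward} (resp.\ \emph{backward}) \emph{complete} if its domain is unbounded above (resp.\ below), and \emph{complete} if both hold. We write $F=S+H$, with $S$ self--adjoint and $H$ skew--adjoint.

A \emph{bound} is a quadruple $\beta=(\sigma,\xi,\nu,\psi)$ of continuous functions $M\to[0,\infty)$. A system \emph{obeys} $\beta$ on a time interval $I$ (by default $I=\R$) if
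\begin{equation}\label{obey}
\|S\|\le\sigma,\qquad |X|\le\xi,\qquad -V\le\nu,\qquad |\partial_tV|\le\psi\qquad\text{on }M\times I .
\end{equation}
It obeys $\beta$ \emph{forwards} if the first and last conditions are weakened to $g(Sv,v)\le\sigma|v|^2$ and $\partial_tV\le\psi$. It obeys $\beta$ \emph{backwards} if they are weakened in the same way with $-S$ and $-\partial_tV$. As in \cite{CRS}, the magnetic part $H$ is unrestricted.

We also consider arbitrary smooth forces $Z(v,t)\in T_pM$, $v\in T_pM$, and the equation
\begin{equation}\tag{E$'$}\label{EZ}
\frac{D\dot\gamma}{dt}=Z(\dot\gamma,t)-\nabla V(\gamma,t).
\end{equation}

\subsection{Interpretations}

Along a solution of \eqref{EZ}, the energy $E=\frac12|v|^2+V$ satisfies
\begin{equation}\label{power}
\dot E=g(Z,\dot\gamma)+\partial_tV .
\end{equation}
Under \eqref{obey}, a particle at $p$ with energy $e\ge1$ has speed at most $\sqrt{2(e+\nu(p))}$, and it gains energy at a rate at most $2P(p,e)$, where
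\[
P(p,e)=\sigma(p)\,(e+\nu(p))+\xi(p)\sqrt{e+\nu(p)}+\psi(p).
\]
Thus both moving and gaining energy cost time. For a continuous function $Q>0$ on $M\times[1,\infty)$, regarded as the available power, the two costs are measured by the continuous Riemannian metric
\[
h_{\nu,Q}=\frac{g}{e+\nu(p)}+\frac{de^2}{Q(p,e)^2}\qquad\text{on }M\times[1,\infty).
\]
We put $h_\beta=h_{\nu,\,e+P}$. Completeness of these metrics is meant in the metric sense: every locally Lipschitz curve of finite length stays in a compact set. The first summand is the classical travel--time metric, which also appears in criteria for quantum completeness \cite{Sh}.

A magnetic field does no work, but it can steer. As in a cyclotron, it can keep the particle in a small region where much power is available, and then send it to the next such region. This is why the lower estimate of the time given by $h_\beta$ turns out to decide completeness.

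\subsection{Statement of the main results}

For a continuous function $f$ on $M$ let $f^*(r)=\max_{B_r}f$. Given a bound $\beta$, put
\[
W(r)=1+r\sigma^*(r)+\sqrt{r\,\xi^*(r)}+\sqrt{\nu^*(r)}+\sqrt[3]{r\,\psi^*(r)}
\]
and consider the condition
\begin{equation}\tag{I}\label{I}
\int_0^\infty\frac{dr}{W(r)}=\infty .
\end{equation}

\begin{theorem}\label{T1}
{\rm(1)} Suppose that, on each compact time interval, a system obeys (resp.\ obeys forwards; obeys backwards) some bound satisfying \eqref{I}. Then its trajectories are complete (resp.\ forward complete; backward complete).

\smallskip\noindent
{\rm(2)} Let $\beta$ be a bound for which \eqref{I} fails, and assume one of the following:
\begin{itemize}
\item[(a)] $\dim M\ge2$ and $\nu(p)\le C(1+|p|^2)$ for some constant $C$;
\item[(b)] $\sigma,\xi,\nu,\psi$ are non--decreasing functions of $|p|$.
\end{itemize}
Then some system obeying $\beta$, with $F$ and $X$ time--independent, has a forward incomplete trajectory.
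\end{theorem}

Without a potential, which is the setting of \cite[Theorem 1]{CRS}, we obtain the following.

\begin{corollary}\label{C1}
Let $\dim M\ge2$, let $\sigma,\xi:M\to[0,\infty)$ be continuous, and consider the equations $D\dot\gamma/dt=F\dot\gamma+X$ with $\|S\|\le\sigma$ and $|X|\le\xi$. All their trajectories are complete if and only if
\[
\int_0^\infty\frac{dr}{1+r\sigma^*(r)+\sqrt{r\,\xi^*(r)}}=\infty .
\]
The same equivalence holds if only autonomous equations are considered.
\end{corollary}

\begin{remark}
(1) Theorem 1 of \cite{CRS} is the sufficiency in Corollary \ref{C1} for constant $\sigma$ and $\xi=C(1+|p|)$. Theorem 2 of \cite{CRS} has constant $\sigma$, $\xi=0$ and quadratic $\nu,\psi$. The two are combined, and extended to Hilbert manifolds, in \cite[Theorem 2]{Sa}.

(2) The optimal bound for $\partial_tV$ is left open in \cite[Remark 2(4)]{CRS}. The cube root in $W$ gives the answer. In particular, the critical growth is $|p|^2\log^3|p|$ for $\partial_tV$, while it is $|p|^2\log^2|p|$ for $-V$ (Example \ref{Xlog}).
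\end{remark}

Our second result removes every assumption on $\nu$.

\begin{theorem}\label{T2}
Let $\dim M\ge2$. For any bound $\beta$ the following are equivalent:
\begin{itemize}
\item[(i)] the metric $h_\beta$ is complete;
\item[(ii)] all trajectories of all systems obeying $\beta$ are complete;
\item[(iii)] all trajectories are forward complete for those systems obeying $\beta$ in which $F$ and $X$ are time--independent and $0\le V+\nu\le1$.
\end{itemize}
If $\sigma=\xi=0$ and $\psi>0$ everywhere, one may also require $F=0$ in {\rm(iii)}.
\end{theorem}

The same metric governs forces with any dependence on the velocity.

\begin{theorem}\label{T3}
Let $\nu\ge0$ and $Q>0$ be continuous, and consider the equations \eqref{EZ} such that $V\ge-\nu$ and
\begin{equation}\label{ZQ}
g(Z(v,t),v)+\partial_tV(p,t)\le Q(p,E)\quad\text{whenever }E=\tfrac12|v|^2+V(p,t)\ge1 .
\end{equation}
If $h_{\nu,Q}$ is complete, all their trajectories are forward complete. If $\dim M\ge2$, the converse holds.
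\end{theorem}

\begin{remark}\label{Rm}
(1) The closest earlier result is Minguzzi's second order criterion \cite[Section 3]{Mi}. For a fixed metric it assumes $V=0$ and
\[
|Z-Hv|\le\frac{\mathcal E\varphi(\mathcal E)}{K+|v|},\qquad \mathcal E=1+|p|^2+|v|^2,
\]
with $H$ skew--adjoint, $K>0$, and $\varphi\ge1$ continuous, non--decreasing and such that $\int^\infty dx/(x\varphi(x))=\infty$. For smooth forces this is the case $Q=\mathcal E\varphi(\mathcal E)$, $\mathcal E=1+|p|^2+2e$, of Theorem \ref{T3}, because $\int_1^{\mathcal E}dx/(x\varphi(x))$ is proper and $h_{0,Q}$--Lipschitz. His condition admits $|X|\sim|p|\log|p|$ but not $|p|\log^{1+\eps}|p|$, as one sees by taking $v$ parallel to $X$ with $|v|=|p|$. Condition \eqref{I} admits $|p|\log^2|p|$. Minguzzi also treats time--dependent metrics, which we do not.

(2) The criterion of \cite{CRS2} for potentials bounded from below corresponds to constant $\nu$ and $Q=Ce$. As in Theorem \ref{T1}(1), the bounds in the sufficiency parts of Theorems \ref{T2} and \ref{T3} may change with the compact time interval.

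(3) Our theorems characterize bounds; an individual system may be complete for other reasons. In dimension one we prove necessity only in case (b).
\end{remark}

\section{Sufficient conditions}

Reversing time changes the signs of $S$ and $\partial_tV$, so it is enough to treat forward completeness. After a translation of time, let $\gamma:[0,b)\to M$ be a solution with $b<\infty$. It extends beyond $b$ as soon as $\dot\gamma$ stays in a compact subset of $TM$. Put
\[
e(t)=\max\Big\{1,\ \max_{[0,t]}E\Big\}.
\]
This function is non--decreasing and locally Lipschitz. It is locally constant where $e>E$, and $e-E$ has a minimum wherever it vanishes. Hence, for almost every $t$,
\begin{equation}\label{alt}
\text{either}\quad\dot e=0,\qquad\text{or}\quad e=E\ \text{ and }\ \dot e=\dot E .
\end{equation}
Moreover, $V\ge-\nu$ gives
\begin{equation}\label{vel}
|\dot\gamma|^2\le2\,(e+\nu(\gamma)).
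\end{equation}

\subsection{General result}

\begin{proof}[Proof of sufficiency in Theorem \ref{T3}]
By \eqref{power}, \eqref{ZQ} and \eqref{alt}, we have $0\le\dot e\le Q(\gamma,e)$ almost everywhere. Together with \eqref{vel}, this shows that the curve $(\gamma,e)$ has $h_{\nu,Q}$--length at most $\sqrt3\,b$. So it stays in a compact set, and by \eqref{vel} so does $\dot\gamma$.
\end{proof}

A system obeying $\beta$ forwards satisfies \eqref{ZQ} with $Q=2(e+P)$, and this $Q$ gives a metric bi--Lipschitz to $h_\beta$. Thus (i) implies (ii) in Theorem \ref{T2}. Clearly (ii) implies (iii).

\subsection{Trajectories under the integral condition}

\begin{proof}[Proof of Theorem \ref{T1}(1)]
Use the bound which is valid on $[0,b]$, and put
\[
w(t)=\Big(2e(t)+2\max_{[0,t]}\nu\circ\gamma\Big)^{1/2},\qquad R(t)=|\gamma(0)|+\int_0^tw .
\]
Both functions are non--decreasing, and $|\dot\gamma|\le w$, $\sqrt e\le w$, $|\gamma|\le R$. By \eqref{power} and \eqref{alt},
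\[
\frac{d}{dt}\,e^{3/2}\le\tfrac32\,\dot R\,\big(\sigma^*(R)w^2+\xi^*(R)w+\psi^*(R)\big)
\]
almost everywhere. The last factor is non--decreasing in $t$. Integrating, and writing $W=W(R(t))$, we get
\[
e(t)^{3/2}\le e(0)^{3/2}+\tfrac32\,\big(Ww^2+W^2w+W^3\big).
\]
Since $w^2\le2e+2W^2$ and $W\ge1$, it follows that $w^3\le C(Ww^2+W^2w+W^3)$ for some constant $C\ge1$. Hence $\dot R=w\le3C\,W(R)$, and
\[
\int_{R(0)}^{R(t)}\frac{dr}{W(r)}\le3Cb .
\]
By \eqref{I}, $R$ is bounded. Then $w$ is bounded too, and $\gamma$ extends.
\end{proof}

\section{Necessary conditions}

Fix a smooth function $V_0$ on $M$ with $\frac14\le V_0+\nu\le\frac34$, constant if $\nu$ is constant. Put $E_0(v)=\frac12|v|^2+V_0$. Then
\begin{equation}\label{speed}
\tfrac12\,(E_0+\nu)\le|v|^2\le2\,(E_0+\nu)\qquad\text{whenever }E_0(v)\ge1 .
\end{equation}
Call a system \emph{admissible} if it obeys $\beta$, the fields $F$ and $X$ are time--independent, and $V=V_0+U$ with $|U|\le\frac14$, where $U=0$ if $\psi\equiv0$. Admissible systems belong to the class in Theorem \ref{T2}(iii).

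A curve is \emph{regular} if its velocity never vanishes. To produce a given smooth curve $\gamma$, the force which must be added to $-\nabla V_0$ is
\[
A_\gamma=\frac{D\dot\gamma}{dt}+\nabla V_0,\qquad\text{and}\qquad g(A_\gamma,\dot\gamma)=\frac{d}{dt}E_0(\dot\gamma).
\]

\subsection{Prescribing a trajectory}

The first lemma shows that the bounds restrict only the tangential part of this force. For a function $f$ along $\gamma$ and a function $\phi$ on $M$, write $f\prec\phi$ if $f$ is smooth and $|f|<\phi\circ\gamma$ on $\supp f$. In particular, $0\prec\phi$ always holds.

\begin{lemma}\label{real}
Let $\gamma:J\to M$ be smooth, regular and proper, where $J$ is a compact interval or $[0,b)$. Let $O$ be an open set containing $\gamma(J)$, and let $Y$ be a smooth vector field along $\gamma$.

{\rm(1)} Suppose that $|g(Y,\dot\gamma)|<\psi\circ\gamma$ on $\supp Y$, and let $J'\subset\R$ be an open set containing $\supp Y$. Then there is a smooth function $U$ on $M\times\R$, supported in $O\times J'$, such that
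\[
|U|\le\tfrac14,\qquad|\partial_tU|\le\psi,\qquad-\nabla U(\gamma(t),t)=Y(t)\quad(t\in J).
\]

{\rm(2)} Suppose that $\gamma$ is injective and $g(Y,\dot\gamma)=f_1|\dot\gamma|^2+f_2|\dot\gamma|$, with $f_1\prec\sigma$ and $f_2\prec\xi$. Then there are time--independent $F$ and $X$, supported in $O$, such that $\|S\|\le\sigma$, $|X|\le\xi$ and $F\dot\gamma+X=Y$.
\end{lemma}

When $Y=0$ we always choose $U$, $F$ and $X$ to be zero.

\begin{proof}
(1) The graph of $\gamma$ is a closed embedded arc in $M\times\R$. Take a smooth function $\widetilde U$ which vanishes on it and has $\nabla\widetilde U=-Y$ there. Locally $-g(Y(t),\exp_{\gamma(t)}^{-1}p)$ will do, and such functions can be patched by a partition of unity. Differentiating $\widetilde U(\gamma(t),t)=0$ gives $\partial_t\widetilde U=g(Y,\dot\gamma)$ on the graph. So the part $G$ of the graph over $\supp Y$ is a closed set contained in the open set
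\[
\Omega=(O\times J')\cap\{|\partial_t\widetilde U|<\psi\}.
\]
Choose a family of smooth functions $\chi_1,\chi_2,\ldots\ge0$, locally finite in $M\times\R$ and with compact supports in $\Omega$, whose sum is at most $1$ and equals $1$ on $G$. Choose $\eps_i\in(0,\frac14]$ such that $\eps_i|\partial_t\chi_i|\le2^{-i}(\psi-|\partial_t\widetilde U|)$ on $\supp\chi_i$, and put
\[
U=\sum_i\eps_i\,\chi_i\,\sin(\widetilde U/\eps_i).
\]
Then $|U|\le\frac14$, and $|\partial_tU|\le|\partial_t\widetilde U|+\sum_i\eps_i|\partial_t\chi_i|\le\psi$ on $\Omega$. On the graph, $\nabla U=(\sum_i\chi_i)\nabla\widetilde U=-Y$.

(2) Now $\gamma$ is a closed embedding. Let $T=\dot\gamma/|\dot\gamma|$, let $N$ be the normal part of $Y$, and define along $\gamma$
\[
S=f_1\,\mathrm{Id},\qquad X=f_2T,\qquad Hv=\frac{g(T,v)N-g(N,v)T}{|\dot\gamma|}.
\]
Then $(S+H)\dot\gamma+X=Y$. Extend $f_1$, $X$ and $H$ smoothly to $M$, keeping $H$ skew--adjoint. Multiply each of them by a cutoff function which is supported in $O$ and equals $1$ on its support along $\gamma$. The first two cutoffs can also be supported in $\{|f_1|<\sigma\}$ and $\{|X|<\xi\}$, respectively.
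\end{proof}

Our curves will cross themselves, and a time--independent field must serve all the passages through a point. The next lemma achieves this up to a small error. A regular $C^1$ curve has \emph{no self--tangencies} if $\dot\gamma(t)$ and $\dot\gamma(t')$ are linearly independent whenever $t\ne t'$ and $\gamma(t)=\gamma(t')$. On a compact interval this condition is $C^1$--open: nearby curves are uniformly locally injective, and compactness applies away from the diagonal $t=t'$.

\begin{lemma}\label{glue}
Let $t_0<\dots<t_n$, and let $\gamma:[t_0,t_n]\to M$ be a regular $C^1$ curve with no self--tangencies. Assume that on $[t_{i-1},t_i]$ it solves \eqref{E} for $(F_i,X_i,V)$, where $F_i$ and $X_i$ are time--independent. Then there are smooth functions $\lambda_i:M\to[0,1]$, with sum $1$, such that $(\sum\lambda_iF_i,\sum\lambda_iX_i,V)$ has a solution on $[t_0,t_n]$ which equals $\gamma$ on $[t_0,t_1]$ and lies in any prescribed $C^1$--neighborhood of $\gamma$.
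\end{lemma}

\begin{proof}
Let first $n=2$, and put $\Gamma=\gamma([t_0,t_1])$. We claim:
\begin{itemize}
\item[$(*)$] if $\tau\in[t_1,t_2)$ and $\eta$ is a $C^1$ curve with $\dot\eta(\tau)=\dot\gamma(\tau)$, then $\eta(t)\notin\Gamma$ for all $t>\tau$ close to $\tau$.
\end{itemize}
Otherwise $\eta(\tau_j)=\gamma(\tau_j')$, with $\tau_j\downarrow\tau$ and $\tau_j'\to\tau'$ in $[t_0,t_1]$. In a chart, consider the chords from $\gamma(\tau)=\gamma(\tau')$ to these points. Their directions converge to that of $\dot\gamma(\tau)$. Along a subsequence they also converge to that of $\pm\dot\gamma(\tau')$, with the sign of $\tau_j'-\tau'$. As there are no self--tangencies, $\tau'=\tau=t_1$. But then the sign is negative, which is absurd.

Take smooth $\chi_j:M\to[0,1]$, equal to $1$ on $\Gamma$ and to $0$ at distance at least $1/j$ from $\Gamma$. Let $\gamma_j$ be the solution for $\lambda_1=\chi_j$, $\lambda_2=1-\chi_j$ which equals $\gamma$ on $[t_0,t_1]$. Let $K\subset TM$ be a compact neighborhood of $\dot\gamma([t_0,t_2])$, and let $T_j\le t_2$ be the largest time such that $\dot\gamma_j([t_0,T_j])\subset K$. The forces are bounded on $K\times[t_0,t_2]$ uniformly in $j$, so the curves $\dot\gamma_j$, stopped at $T_j$, are uniformly Lipschitz. Along a subsequence $T_j\to T$, and they converge uniformly to a limit which on $[t_0,T]$ is the velocity of a $C^1$ curve $\eta$.

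The curve $\eta$ solves the second equation wherever it is outside $\Gamma$. Let $\tau\ge t_1$ be the largest time such that $\eta=\gamma$ on $[t_0,\tau]$. If $\tau<T$, then by $(*)$ both curves solve the second equation just after $\tau$. They have the same velocity at $\tau$, so uniqueness contradicts the choice of $\tau$. Thus $\eta=\gamma$ on $[t_0,T]$. In particular $\dot\gamma_j(T_j)$ converges to an interior point of $K$, so $T_j=t_2$ for large $j$. This settles the case $n=2$.

For $n>2$, apply this case to the first two pieces, and continue the resulting curve with the equations $3,\dots,n$ on their own time intervals. By continuous dependence the new curve is arbitrarily $C^1$--close to $\gamma$, so it has no self--tangencies. It has $n-1$ pieces, and induction applies.
\end{proof}

Our curves may also return infinitely often to a fixed ball, for instance when the bounds are large alternately on two ends of $M$. To obtain smooth fields we must eventually stop changing them on that ball. The last lemma shows that a fast particle can cross it anyway.

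\begin{lemma}\label{cross}
For $m\ge1$ and $\Lambda\ge0$ there is $\Theta(m,\Lambda)\ge2$, non--decreasing in $\Lambda$, with the following property. Let $F,X$ be time--independent with $\|F\|+|X|\le\Lambda$, let $q\ne q'$ be points of $B_{m+4}$, and let $e\ge\Theta(m,\Lambda)$. Then $(F,X,V_0)$ has a regular injective solution, on a compact interval of length less than $(2m+9)/\sqrt e$, which starts at $q$, ends at distance less than $1$ from $q'$, and satisfies $\frac23e<E_0<\frac43e$.
\end{lemma}

\begin{proof}
Let $c:[0,L]\to M$ be a unit minimizing geodesic from $q$ to $q'$, so $L\le2m+8$. Start with velocity $wc'(0)$, where $w^2=2(e-V_0(q))\ge e$. In the parameter $s=wt$, the equation reads
\[
\frac{D\gamma'}{ds}=\frac1wF\gamma'+\frac1{w^2}(X-\nabla V_0).
\]
We claim that the solution on $0\le s\le L$ works when $e$ is large. Take any sequence of such data with $e\to\infty$. Along a subsequence $c'(0)$ converges and $L\to L_\infty$. The right--hand sides tend to zero uniformly on compact subsets of $TM$. Hence the solutions converge in $C^1([0,2m+9])$ to a unit geodesic. This geodesic minimizes on $[0,L_\infty]$, so it is an embedding on a slightly larger interval. All the required properties therefore hold far enough along the subsequence, which proves the claim.
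\end{proof}

\subsection{General result}

Let $d_k$ be the distance of the metric $g_k=g/(4^k+\nu)$. Consider the two conditions:
\begin{itemize}
\item[(A)] the metric $g/(1+\nu)$ is incomplete;
\item[(B)] there are points $p_k\in M$, defined for large $k$, such that $P_k:=P(p_k,4^k)>0$ and
\[
\sum_k\Big(d_k(p_k,p_{k+1})+\frac{4^k}{P_k}\Big)<\infty .
\]
\end{itemize}

\begin{lemma}\label{AB}
If $h_\beta$ is incomplete, then {\rm(A)} or {\rm(B)} holds.
\end{lemma}

\begin{proof}
Let $(c,e)$ be a curve of finite length, defined on a half--open interval, which lies in no compact set. If $e$ is bounded, then $c$ gives (A). Otherwise, for large $k$, let $\tau_k$ be the first time at which $e=4^k$, and let $L_k$ be the length of the curve on $[\tau_{k-1},\tau_k]$. Let $p_k$ maximize $P(\cdot,4^k)$ on $c([\tau_{k-1},\tau_k])$. Since $e\le4^k$ up to time $\tau_k$, and $P$ is non--decreasing in $e$,
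\[
L_k\ge\frac34\cdot\frac{4^k}{4^k+P_k},\qquad d_k(p_k,p_{k+1})\le2(L_k+L_{k+1}).
\]
As $\sum L_k<\infty$, we have $P_k\ge4^k$ for large $k$, and (B) follows.
\end{proof}

The following proposition completes the proof of Theorem \ref{T2}.

\begin{proposition}\label{main}
If $\dim M\ge2$ and {\rm(A)} or {\rm(B)} holds, then some admissible system has a forward incomplete trajectory. If moreover $\sigma=\xi=0$ and $\psi>0$, it can be chosen with $F=0$.
\end{proposition}

\begin{proof}[Proof in case {\rm(A)}]
By \eqref{speed}, the smooth metric $\hat g=g/(1-V_0)$ is incomplete. Let $\rho<\infty$ be the radius of the largest open ball about $0\in T_{p_0}M$ on which its exponential map is defined. Some unit $\hat g$--geodesic $c:[0,\rho)\to M$ from $p_0$ is inextensible, hence proper. By the proof of the Hopf--Rinow theorem, the closed $\hat g$--balls about $p_0$ of radius less than $\rho$ are compact. So $c$ is minimizing, since otherwise its tail would lie in one of them. In particular, $c$ is injective.

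Let $\gamma$ be the reparametrization of $c$ with $E_0\equiv1$. It lasts a time $\rho/\sqrt2$, and $A_\gamma$ is orthogonal to $\dot\gamma$. Apply Lemma \ref{real}(2) to $Y=A_\gamma$ with $f_1=f_2=0$. If $\psi>0$, we may apply Lemma \ref{real}(1) instead.
\end{proof}

\begin{proof}[Proof in case {\rm(B)}]
\emph{Step 1: the accelerating regions.} Since $P(p,e)\le eP(p,1)$, we have $P(p_k,1)\to\infty$, and so $|p_k|\to\infty$. For $k\ge1$ large, put
\[
w_k=\sqrt{4^k+\nu(p_k)},\qquad\ell_k=640\,\frac{4^kw_k}{P_k},\qquad
\delta_k=d_k(p_k,p_{k+1})+\frac{4^k}{P_k}+\frac{k}{2^k}.
\]
Then $\sum\delta_k<\infty$. Let $O_k$ be an open ball about $p_k$, of radius at most $1$, on which $|\nu-\nu(p_k)|\le1$ and each of $\sigma,\xi,\psi$ is at least half its value at $p_k$. If $v$ is a vector at a point of $O_k$ with $4^k\le E_0(v)\le8\cdot4^k$, then \eqref{speed} gives
\begin{equation}\label{Pi}
\frac{w_k}2\le|v|\le5w_k,\qquad
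\Pi_k(v):=\frac{\sigma(p_k)|v|^2+\xi(p_k)|v|+\psi(p_k)}4\ge\frac{P_k}{16}.
\end{equation}

\smallskip
\emph{Step 2: the induction.} A \emph{stage $k$} consists of a time $t_k>0$, an admissible system $(F_k,X_k,V_0+U_k)$ with $U_k=0$ for $t\ge t_k$, and a regular solution $\gamma_k:[0,t_k]\to M$ of it with no self--tangencies, such that
\[
\gamma_k(t_k)\in O_k,\qquad4^k<E_0(\dot\gamma_k(t_k))<2\cdot4^k .
\]
Write $\Lambda_k(r)=\max_{B_r}(\|F_k\|+|X_k|)$. An integer $m$ with $1\le m\le k$ is \emph{allowed} at this stage if
\[
O_j\cap B_{m+4}=\emptyset\ \text{ for all }j\ge k,\qquad4^k\ge\Theta\big(m,\Lambda_k(m+1)\big).
\]
Steps 3 and 4 prove the following.

\smallskip\noindent
\textbf{Claim.} \emph{If $m$ is allowed at a stage $k$, there is a stage $k+1$ such that $\gamma_{k+1}$ extends $\gamma_k$, the two systems agree on $B_m\times\R$, and}
\[
\Lambda_{k+1}(r)\le\Lambda_k(r)\ \text{ for }r\le m+2,\qquad t_{k+1}-t_k\le C\delta_k,
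\]
\emph{where $C$ is an absolute constant.}
\smallskip

Assume the Claim. Start at a large index $k$ with $F_k$, $X_k$, $U_k$ equal to zero, a short solution in $O_k$, and $m=1$. Apply the Claim repeatedly. An integer which has just been used remains allowed, and we increase it by one whenever the next integer is allowed too. If we used the same $m$ from some stage on, then $\Lambda_k(m+2)$ would stay bounded, and $m+1$ would eventually become allowed. Hence $m\to\infty$.

The systems are therefore eventually independent of $k$ on each set $B_r\times\R$, and their limit is smooth and admissible. Each $\gamma_k$ solves all the later systems, so the union of these curves solves the limit system. It is defined on $[0,b)$ with $b=\lim t_k<\infty$, and it cannot be extended because $|\gamma_k(t_k)|\to\infty$.

\smallskip
\emph{Step 3: a continuation of $\gamma_k$.} Let $\zeta:M\to[0,1]$ be smooth, equal to $1$ on $B_m$ and supported in $B_{m+1}$. Take a path $\alpha$ from $p_k$ to $p_{k+1}$ of $g_k$--length at most $\delta_k$.

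Suppose first that $\alpha$ meets $B_{m+4}$, and that its first and last points $q,q'$ in this ball are different. Then $|q|=|q'|=m+4$. Lemma \ref{cross}, with $e=\frac32\,4^{k+1}$, gives an injective solution $\omega$ for $(\zeta F_k,\zeta X_k,V_0)$. It lasts less than $(k+5)2^{-k}$, its ends are at distance less than $1$ from $q$ and $q'$, and
\[
4^{k+1}<E_0(\dot\omega)<2\cdot4^{k+1}.
\]
These properties persist when its initial vector is moved slightly in $TM$. The vectors tangent to $\gamma_k$ form a smooth two--parameter family. The union of their orbits under the flow of $(\zeta F_k,\zeta X_k,V_0)$ is a three--parameter family, which has measure zero because $\dim TM\ge4$. Choosing the initial vector outside it, we may assume that $\omega$ is nowhere tangent to $\gamma_k$.

We now join the end of $\gamma_k$ to the beginning of $\omega$, and the end of $\omega$ to a point of $O_{k+1}$ not on these curves, by two smooth regular \emph{connecting paths} outside $B_{m+2}$. The first one spends its initial length $\ell_k$ winding inside $O_k$. Apart from this, they follow closely the parts of $\alpha$ before $q$ and after $q'$. Turning costs arbitrarily little length since $\dim M\ge2$, and $g_k\le4^{-k}g$. So we can make their total $g_k$--length, without the winding part, at most $C\delta_k$.

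Near their ends we make the paths coincide with short arcs of solutions for $(0,0,V_0)$. At each of the three junctions, this solution has the velocity of $\gamma_k$ or $\omega$ there. At the last end, it has the final energy of $\omega$. If these arcs are short enough, they create no tangencies among themselves or with $\gamma_k$ and $\omega$.

A self--tangency is a double point of the lift of a curve to the bundle of tangent lines, which has dimension at least $3$. So, by multijet transversality \cite[Ch.~II, \S4]{GG}, an arbitrarily small perturbation of the connecting paths away from their ends removes all self--tangencies of the whole concatenation.

Next we prescribe $E_0$ along the connecting paths, which determines their parametrization by time. On the second path $E_0$ is constant, equal to the final energy of $\omega$. On the first it must rise from the final energy of $\gamma_k$ to the initial energy of $\omega$, an increase of less than $7\cdot4^k$. We let it be a smooth non--decreasing function of arc length, whose derivative is supported in $(0,\ell_k)$ and is at most $8\cdot4^k/\ell_k$. By \eqref{Pi}, on the winding part $dE_0/dt\le40\cdot4^kw_k/\ell_k=P_k/16$. Hence each of the parametrized connecting paths $\eta$ satisfies
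\begin{equation}\label{theta}
g(A_\eta,\dot\eta)=\theta\,\Pi_k(\dot\eta),
\end{equation}
where $\theta$ is smooth, $0\le\theta\le1$, and $\eta(\supp\theta)\subset O_k$. Also, $A_\eta=0$ near the ends of $\eta$.

The winding part takes a time at most $2\ell_k/w_k=1280\cdot4^k/P_k$. By \eqref{speed}, the remainder of the connecting paths takes at most $\sqrt2$ times its $g_k$--length. We have thus extended $\gamma_k$ to a regular $C^1$ curve $\tilde\gamma:[0,t_{k+1}]\to M$ with no self--tangencies and with $t_{k+1}-t_k\le C\delta_k$. Its final point and energy are as required at stage $k+1$.

If $\alpha$ misses $B_{m+4}$, or if $q=q'$ (in which case we delete the loop at $q$), we omit $\omega$. We then use a single connecting path, on which $E_0$ rises to $\frac32\,4^{k+1}$ in the same way.

\smallskip
\emph{Step 4: the fields.} On each connecting path put
\[
Y=\tfrac14\,\theta\,\psi(p_k)\,\frac{\dot\eta}{|\dot\eta|^2}.
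\]
By the choice of $O_k$, Lemma \ref{real}(1) applies. It gives a potential supported outside $B_{m+2}$ and within the open time interval of $\eta$. Add these potentials to $U_k$ to obtain $U_{k+1}$. The time supports are disjoint, so $|U_{k+1}|\le\frac14$ and $|\partial_tU_{k+1}|\le\psi$.

Divide the connecting paths into finitely many injective arcs. By \eqref{theta}, Lemma \ref{real}(2) applies to $A_\eta-Y$ on each arc, with $f_1=\theta\sigma(p_k)/4$, $f_2=\theta\xi(p_k)/4$ and $O=M\setminus B_{m+2}$. To each resulting pair of fields add $(\zeta F_k,\zeta X_k)$, whose support is disjoint from $O$. On $\omega$ use the pair $(\zeta F_k,\zeta X_k)$, and on $[0,t_k]$ use $(F_k,X_k)$. Then $\tilde\gamma$ solves \eqref{E} piecewise, with the single potential $V_0+U_{k+1}$.

Each of these pairs $(F,X)$ satisfies $\|S\|\le\sigma$ and $|X|\le\xi$, equals $(F_k,X_k)$ on $B_m$, and satisfies $\|F\|+|X|\le\|F_k\|+|X_k|$ on $B_{m+2}$. These properties pass to pointwise convex combinations. So Lemma \ref{glue} gives $(F_{k+1},X_{k+1})$, together with a solution $\gamma_{k+1}$ which extends $\gamma_k$ and is as $C^1$--close to $\tilde\gamma$ as we wish. The remaining conditions on $\gamma_{k+1}$ are open, and the Claim is proved.

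Finally, if $\sigma=\xi=0$ and $\psi>0$, then $|g(A_\eta,\dot\eta)|<\psi$ all along $\eta$. We can then take $Y=A_\eta$ in this step, and all the fields $F_k$, $X_k$ are zero.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T3}]
Let $(c,e)$ be a curve of finite $h_{\nu,Q}$--length, on a half--open interval, which lies in no compact set. If $e$ is bounded, then (A) holds, and we have already found an incomplete trajectory with $V=V_0$ and $Z=Hv$.

Otherwise replace $e$ by its running maximum. As in \eqref{alt}, this does not increase the length. Take a locally finite subdivision $\tau_0<\tau_1<\cdots$ of the interval, and write $q_i=c(\tau_i)$, $e_i=e(\tau_i)$. If it is fine enough, $Q(c(t),e(t))\le2Q(q_i,e(t))$ on $[\tau_i,\tau_{i+1}]$. Then $e_i\to\infty$, and the numbers $a_i=\int_{e_i}^{e_{i+1}}de/Q(q_i,e)$ are summable. So are the lengths $L_i$ of the paths $c|_{[\tau_i,\tau_{i+1}]}$ in the metrics $g/(e_{i+1}+\nu)$.

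Build a smooth regular curve $\gamma$ as follows. For each $i$, it first winds in a small ball about $q_i$ on which $Q(\cdot,e)>\frac12Q(q_i,e)$ for $e\in[e_i,e_{i+1}]$. Meanwhile $E_0$ rises from $e_i$ to $e_{i+1}$ at a rate at most $\frac12Q(q_i,E_0)$. Then it follows a smooth approximation of the $i$th path, with constant energy, to a point near $q_{i+1}$. By \eqref{speed}, both parts can be done in a time at most $3a_i+2L_i+2^{-i}$.

Thus $\gamma$ is defined on a bounded interval $[0,b)$, its energy tends to infinity, and $g(A_\gamma,\dot\gamma)<Q(\gamma,E_0)$. The map $t\mapsto(\dot\gamma(t),t)$ is a closed embedding into $TM\times\R$, so $A_\gamma$ extends to a smooth force $Z$. Multiply $Z$ by a cutoff function which equals $1$ on this curve and is supported in the open set where $g(Z,v)<Q(p,\max\{1,E_0\})$. Then \eqref{ZQ} holds with $V=V_0$, and $\gamma$ is a forward incomplete solution.
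\end{proof}

\subsection{Trajectories when the integral converges}

Assume that \eqref{I} fails. Since $W$ is non--decreasing,
\begin{equation}\label{super}
\frac{r}{W(r)}\le2\int_{r/2}^r\frac{ds}{W(s)}\longrightarrow0\qquad\text{as }r\to\infty .
\end{equation}
In particular $M$ is not compact. Moreover, any summand of $W$ which is $O(r)$ can be deleted without affecting the convergence of the integral at infinity.

\begin{proof}[Proof of Theorem \ref{T1}(2) in case {\rm(a)}]
By the last observation, $W_0=W-\sqrt{\nu^*}$ satisfies $\int_0^\infty dr/W_0<\infty$. It is continuous and non--decreasing, and $W_0(0)=1$. Choose $0=r_0<r_1<\cdots$ with $W_0(r_k)=2^k$. Then
\[
\sum_{k\ge1}\frac{r_k}{2^k}=2\sum_{k\ge1}\frac{r_k-r_{k-1}}{2^k}\le2\int_0^\infty\frac{dr}{W_0(r)}<\infty .
\]
For $k\ge2$, one of the three non--constant summands of $W_0(r_k)$ is at least $2^k/4$. Let $p_k$ be a point of $B_{r_k}$ at which the corresponding function attains its maximum. In each of the three cases $P(p_k,4^k)\ge8^k/(64r_k)$. Therefore
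\[
\frac{4^k}{P_k}\le\frac{64\,r_k}{2^k},\qquad d_k(p_k,p_{k+1})\le\frac{r_k+r_{k+1}}{2^k}.
\]
So (B) holds, and Proposition \ref{main} applies.
\end{proof}

If $\nu=\psi=0$, an admissible system is autonomous and has constant potential. Together with Theorem \ref{T1}(1), this proves Corollary \ref{C1}.

\begin{proof}[Proof of Theorem \ref{T1}(2) in case {\rm(b)}]
Let $c:[0,\infty)\to M$ be a unit ray from $p_0$. Each of the four functions $f$ in $\beta$ satisfies $f(c(r))=f^*(r)$. Choose non--negative functions $f_1\prec\sigma$, $f_2\prec\xi$, $f_3\prec\psi$ along $c$, with $f_1\ge\sigma^*-1$, $f_2\ge\xi^*-1$ and $f_3\ge\psi^*-1$. Solve
\[
e'(r)=f_1w+f_2+\frac{f_3}w,\qquad w=\sqrt{2\big(e-V_0(c(r))\big)},\qquad e(0)=1 .
\]
The solution is non--decreasing. It exists for all $r\ge0$, because the right--hand side grows sublinearly in $e$. The function $u=\sqrt{e+\nu^*}$ is non--decreasing, and $u/\sqrt2\le w\le\sqrt2\,u$ by \eqref{speed}. On $[r,2r]$ we therefore have $(\sqrt e\,)'\ge f_1/3$, $e'\ge f_2$ and $e'\ge f_3/(2u(2r))$. Integration gives
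\[
3u(2r)\ge r(\sigma^*(r)-1),\quad u(2r)^2\ge r(\xi^*(r)-1),\quad2u(2r)^3\ge r(\psi^*(r)-1).
\]
Also $u(2r)^2\ge\nu^*(r)$. Thus $W(r)\le C(u(2r)+r)$ for $r\ge1$, and \eqref{super} yields $\int_0^\infty dr/w<\infty$.

The curve $\gamma$ which runs along $c$ with speed $w$ escapes in finite time, and $g(A_\gamma,\dot\gamma)=f_1w^2+f_2w+f_3$. Apply Lemma \ref{real}(1) to $Y=f_3\dot\gamma/w^2$, and Lemma \ref{real}(2) to $A_\gamma-Y$.
\end{proof}

\begin{example}\label{Xlog}
(1) \emph{Critical growth.} Let $M$ be non--compact and $L=\log(3+|p|)$. For exponents $a_i\ge0$, consider the bound
\[
\sigma=L^{a_1},\qquad\xi=|p|L^{a_2},\qquad\nu=|p|^2L^{a_3},\qquad\psi=|p|^2L^{a_4}.
\]
By Theorem \ref{T1}, it implies completeness exactly when $a_1\le1$, $a_2\le2$, $a_3\le2$ and $a_4\le3$.

\smallskip\noindent
(2) \emph{Small supports.} Take points $q_n$ with $|q_n|=n$. Let $\xi$ be supported in arbitrarily small balls about them, with $\xi(q_n)=n^2$. If $\dim M\ge2$, Corollary \ref{C1} gives an incomplete autonomous equation with $S=0$ and $|X|\le\xi$. On $M=\R$, however, if $\xi$ is integrable then all solutions of $\ddot x=X(x,t)$ with $|X|\le\xi$ are complete. Indeed, $\dot x^2/2$ changes by at most $\int\xi$ on any interval where $\dot x\ne0$. So the hypothesis on the dimension in Corollary \ref{C1} is needed.

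\smallskip\noindent
(3) \emph{The radial component.} It is suggested in \cite[Remark 1(2)]{CRS} that only the outward radial part of $X$ should matter. This fails even when $F=0$. Let $\eps>0$, $a=2/\eps$ and $\kappa=\sqrt{a(a+1)}$. On $\R^2=\mathbb C$, the curve $z(t)=(1-t)^{-a+i\kappa}$, $0\le t<1$, solves
\[
\ddot z=-i\kappa(2a+1)\,|z|^{\eps}z .
\]
After a radial cutoff inside the unit disc, this force is smooth and autonomous, and its radial component vanishes everywhere.
\end{example}

\begin{example}
\emph{Application to pp--waves.} By \cite[Theorem 3.2]{CFS}, the Lorentzian metric $g+2\,du\,dv+\mathcal H(p,u)\,du^2$ on $M\times\R^2$ is geodesically complete if and only if the trajectories of $(0,0,-\mathcal H/2)$ are complete, with $u$ as time. Let $\dim M\ge2$ and let $\psi>0$ be continuous. Theorems \ref{T1} and \ref{T2}, together with \eqref{super}, give:
\begin{quote}\em
If $\int_1^\infty(r\psi^*(r))^{-1/3}dr=\infty$, every such spacetime with $\mathcal H\le C(1+|p|^2)$ and $|\partial_u\mathcal H|\le\psi$ is geodesically complete. Otherwise there is an incomplete one with $|\partial_u\mathcal H|\le\psi$ and $\mathcal H$ bounded.
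\end{quote}
The hypothesis on $\partial_u\mathcal H$ cannot be replaced by an energy condition. On $M=\mathbb C$, put $V=0$ for $t\ge0$, and for $t<0$ put
\[
V=\frac\mu2\log\Big(1+\frac{|z-z_0|^2}{\eps^2}\Big),\qquad
\mu=\exp(1/t),\quad\eps=\frac{\mu|t|^3}4,\quad z_0=\frac1{|t|}+\eps .
\]
For bounded $z$ and $t\uparrow0$, every derivative of the logarithm grows at most like a power of $1/|t|$, so $V$ is smooth. Moreover $0\le V\le C\log(2+|z|)$ and $\Delta V\ge0$. At $z=1/|t|$ the force is $\mu/(2\eps)=2/|t|^3$, so $z(t)=1/|t|$ is an incomplete trajectory. The pp--wave with $\mathcal H=-2V$ has logarithmic growth and Ricci tensor $\Delta V\,du^2\ge0$, and yet it is incomplete.

Hence a quadratic bound on $|\mathcal H|$ alone does not exclude singularities, and the interpretation at the end of \cite{CRS} needs a further hypothesis such as the one above. The vacuum case is not affected, since there a quadratic bound forces a plane wave. For vacuum waves of faster growth, see \cite{FS} and \cite{Ca}.
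\end{example}

\end{document}
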